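\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fx}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Div}{Div}
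\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Navier--Stokes equations with subcritical boundary noise]{Global Well-Posedness of 2D Navier--Stokes Equations with Boundary Noise in the Full Subcritical Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 2D Navier--Stokes equations in a periodic channel with a no-slip bottom and a white-in-time shear stress on the top. Agresti and Luongo proved global well-posedness for stresses so regular in space that the stochastic convolution lies in $L^4$. We prove it for space-time white noise, where the kinetic energy is infinite, and for homogeneous noises that are rougher by less than half a derivative. This is the whole scaling-subcritical range. No smallness and no renormalisation are needed. For noises with a general adapted coefficient we lower the regularity threshold from $-\frac14$ to $-\frac12$, and we show that the solution map is discontinuous at $-\frac12$.
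\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The study of parabolic equations with boundary data that are white in time goes back to Da Prato and Zabczyk \cite{DZ}. The solutions are singular at the boundary, and spaces weighted by the distance to it are a natural setting \cite{AB}. In oceanography such data model the stress that the wind exerts on the surface. For the primitive equations, a local theory is due to Binz, Hieber, Hussein and Saal \cite{BHHS}, and Z\"ochling \cite{Zo} obtained global solutions for finitely many smooth wind profiles. For the 2D Navier--Stokes equations, global well-posedness was proved by Agresti and Luongo \cite{AL}. Dirichlet data that are fractional in time, with Hurst parameter above $\frac34$, were treated by Agresti, Blessing and Luongo \cite{ABL}. In all these works on fluids the noise is coloured in space.

Let $T,a>0$, $\T=\R/2\pi\Z$ and $\Dom=\T\times(0,a)$. We write $\bx=(x,y)$, where $y$ is the depth. Thus the surface and the bottom are
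\[
\Gamma_u=\T\times\{0\}\quad\text{and}\quad \Gamma_b=\T\times\{a\}.
\]
We study the system of \cite{AL} with an additional, much rougher, stress $\xi$:
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla P&=\Delta u,&&\text{on }(0,T)\times\Dom,\\
\div u&=0,&&\text{on }(0,T)\times\Dom,\\
u&=0,&&\text{on }(0,T)\times\Gamma_b,\\
-\partial_yu_1&=\xi+h_b\dot W_{\HH},\qquad&&\text{on }(0,T)\times\Gamma_u,\\
u_2&=0,&&\text{on }(0,T)\times\Gamma_u,\\
u(0)&=u_0,&&\text{on }\Dom.
\end{aligned}\right.
\end{equation}
The model case is $\xi=(1-\partial_x^2)^{\gamma/2}\dot B$, where $\dot B$ is space-time white noise on $\Gamma_u$. On small scales, the rescaling $u\mapsto\lambda u(\lambda^2t,\lambda\bx)$ multiplies this noise by $\lambda^{1/2-\gamma}$ in law. Hence the problem is subcritical exactly when $\gamma<\frac12$. The theorem of \cite{AL} applies when $\gamma<-\frac14$. For $\gamma\ge0$ the solution of the linear problem has size $y^{-1/2-\gamma}$, so its square is not integrable. We prove global well-posedness for every $\gamma<\frac12$.

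\subsection{Main results}\label{ss:main}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\geq0},\mathbf P)$ satisfy the usual conditions, let $\HH$ be a separable Hilbert space, and let $(B,W_\HH)$ be a cylindrical Brownian motion on $L^2(\T)\oplus\HH$.

\begin{hypothesis}\label{hyp}
The exponents $\alpha,\gamma\ge0$ and $p,q\in[2,\infty)$ satisfy
\[
\alpha+\gamma<\frac12,\qquad \alpha+\frac1q+\frac2p<1 .
\]
We have $\xi=m(D)\dot B$ for an even multiplier $m:\Z\to\R$ with $|m(k)|\le C(1+|k|)^\gamma$. The process $h_b$ is progressively measurable, with paths in $L^p(0,T;W^{-\alpha,q}(\T;\HH))$.
\end{hypothesis}

\begin{remark}\label{r:hyp}
If $h_b=0$, every $\gamma<\frac12$ is allowed. If $m=0$, we require $\alpha<\frac12$ and the second inequality, which is the subcriticality condition for $h_b$. In \cite[Hypothesis 1.1]{AL} one has $m=0$, $q>2$, $p>2q$ and $\alpha<\min\{\frac1q-\frac2p,\frac12-\frac1q\}$. These conditions force $\alpha<\frac14$ and imply Hypothesis \ref{hyp}.
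\end{remark}

Set $G(t)=m(D)B(t)+\int_0^th_b\,\dd W_\HH$. The Stokes operator $A$ and the usual spaces $H\subset L^2$ and $V\subset H^1$ are recalled in Section \ref{ss:stokes}. Our test functions are the elements of $\mathscr T=\Do(A)\cap C^\infty(\overline\Dom;\R^2)$. Let $L^\infty_\theta$ be the space of functions on $(0,T)\times\Dom$ with $\|F\|_\theta:=\operatorname{ess\,sup}|y|^\theta|F|<\infty$, and put
\[
\mathbb E_\beta=L^4((0,T)\times\Dom)+L^\infty_\beta,\qquad
\YY_s=L^2(0,T;H^s(\Dom))\cap L^4(0,T;H^{s-1/2}(\Dom)).
\]
As in \cite{DD,AL}, solutions are perturbations of an explicit process. Here that process is the \emph{boundary layer} $w$ of Proposition \ref{p:layer}. It is a polynomial in the noise and does not depend on $u_0$.

\begin{definition}\label{d:sol}
A progressively measurable process $u$ is a solution of \eqref{eq:NS} if the following hold.
\begin{enumerate}
\item For some $\beta<1$ and $s>\frac12$, almost surely $u\in\mathbb E_\beta$ and $u-w\in\YY_s\cap L^2(0,T;H)$.
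\item For every $\phi\in\mathscr T$, almost surely and for almost every $t$,
\begin{equation}\label{eq:weak}
\langle u(t)-u_0,\phi\rangle=\int_0^t\langle u,\Delta\phi\rangle+\lim_{\lambda\downarrow0}\int_0^t\!\int_{\{y>\lambda\}}u\otimes u:\nabla\phi+\langle G(t),\phi_1(\cdot,0)\rangle,
\end{equation}
where the limit exists in probability in $L^2(0,T)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Global well-posedness]\label{t:main}
Assume Hypothesis \ref{hyp} and let $u_0\in H$. Then \eqref{eq:NS} has a unique solution $u$. For some $\beta<1$ its paths belong to $C([0,T];\Do(A)^*)$ and to
\[
\mathbb F_\beta:=\big(L^\infty(0,T;H)\cap L^2(0,T;V)\big)+L^\infty_\beta .
\]
Moreover, the following hold, with convergence of solutions understood in probability in $L^1((0,T)\times\Dom)$.
\begin{enumerate}
\item $u$ is the limit of the finite-energy solutions of the regularised problems \eqref{eq:ueps}. In particular, it does not depend on the choices made in constructing $w$.
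\item Let $u_{0,n}\to u_0$ in $H$, let $m_n\to m$ pointwise with $\sup_n|m_n(k)|\le C(1+|k|)^\gamma$, and let $h_{b,n}\to h_b$ in probability in $L^p(0,T;W^{-\alpha,q}(\T;\HH))$. Then the corresponding solutions converge to $u$.
\item Under \cite[Hypothesis 1.1]{AL}, $u$ is the solution given by \cite[Theorem 1.4]{AL}.
\end{enumerate}
\end{theorem}

For example, take $h_b=0$. By (2) and (3), the solutions of \cite{AL} driven by Fourier truncations of $\xi$ converge to $u$, with no counterterm.

Viewed as a coefficient $h_b$, space-time white noise has regularity just below $-\frac12$. Our second result shows that general coefficients cannot be allowed to be this rough. Thus the bound $\alpha<\frac12$ is optimal, and the homogeneity of $\xi$ cannot simply be dropped.

\begin{theorem}[Optimality]\label{t:sharp}
Let $\HH=\ell^2$, $m=0$ and $u_0=0$. There are deterministic, time-independent trigonometric polynomials $h_n$ such that $h_n\to0$ in $W^{-1/2,q}(\T;\HH)$ for every $q\in(2,\infty)$, while the solutions with $h_b=h_n$ do not converge to $0$ in probability in $L^1((0,T)\times\Dom)$.
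\end{theorem}

We do not treat the critical cases $\gamma=\frac12$ and $\alpha+\frac1q+\frac2p=1$. Nor do we claim that $\alpha+\gamma<\frac12$ is optimal when both noises are present.

The main difficulty is the global bound. The energy estimate of \cite{AL} for $u-w$ is not available, because the product of $w$ with even a constant vector need not be square integrable. We split instead $u=b+r$, where $r=\nabla^\perp\psi$. The stream function $\psi$ receives the noise and the self-interaction of $r$, and it is transported by $b$ up to an error $E$. Formally,
\[
\partial_tb+(b+2r)\cdot\nabla b+\nabla P=\Delta b-\nabla^\perp E ,
\]
so the rough field $r$ drops out of the energy balance. We build $\psi$ from wave packets that move with mollifications of $b$ and are damped according to the local strain. The noise $\xi$ has the same law when seen from any packet, however fast it moves. This allows us to bound $E$ in $L^2$ by a constant plus a small multiple of $\|\nabla b\|_{L^2}$.

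\begin{remark}[Comparison with the literature]\label{r:lit}\
\begin{enumerate}
\item To our knowledge, \cite{AL} is the best earlier global result for \eqref{eq:NS}. Subtracting the linear solution is the method of \cite{DD}. Repeated splittings that gain integrability, as in Step 3 of Proposition \ref{p:layer}, were used for boundary noise in \cite{ABL}, where the linear solution is still square integrable.
\item Splitting a flow into a small rough part and a large finite-energy part goes back to \cite{Ca,GP}. Hairer and Rosati \cite{HR} used a dynamical splitting of this kind for space-time white noise in the bulk of the torus. Their argument relies on the divergence being logarithmic, whereas here it is polynomial for $\gamma>0$. Galilean frames along mollified flows, controlled by maximal functions, appear in the deterministic work of Vasseur \cite{Va}. The transport identity for $\nabla^\perp\psi$ is the classical one behind the 2D induction equation.
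\item Our stochastic estimates follow an idea of \cite{LOTT}, see also \cite{HS}: symmetry controls expectations, and the Poincar\'e inequality controls fluctuations. Theorem \ref{t:sharp} is in the spirit of the boundary renormalisations found in \cite{GH} for other equations.
\end{enumerate}
\end{remark}

Section \ref{s:prel} collects the linear tools. The boundary layer is constructed in Section \ref{s:layer}, and the global bound is proved in Section \ref{s:energy}. Theorems \ref{t:main} and \ref{t:sharp} are proved in Sections \ref{s:wp} and \ref{s:sharp}.

\subsubsection{Notation}
We write $\be_1=(1,0)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl u=\partial_xu_2-\partial_yu_1$. For matrices, $(u\otimes v)_{ij}=u_iv_j$, $(\div F)_i=\sum_j\partial_jF_{ij}$ and $F:\nabla\phi=\sum_{i,j}F_{ij}\partial_j\phi_i$. As in \cite{AL}, $W^{-\alpha,q}$ is the Besov space $B^{-\alpha}_{q,q}$. The parabolic distance is $|t-t'|^{1/2}+|\bx-\bx'|$. Constants, including those hidden in $\lesssim$, may depend on $T$, $a$, the exponents and the bounds on $m$ and $h_b$. Unless indicated, they do not depend on the parameters $\eps,\ell,\ell_*,\mu$ introduced below. A family of random variables has \emph{bounded moments} if, for each $M<\infty$, its $L^M(\Omega)$ norms are bounded by such a constant.

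\section{Preliminaries}\label{s:prel}

\subsection{The Stokes operator and a linear estimate}\label{ss:stokes}

Let $H$ be the orthogonal complement of the gradients in $L^2(\Dom;\R^2)$, and let $V=\{u\in H\cap H^1:u|_{\Gamma_b}=0\}$. The form $\langle\nabla u,\nabla v\rangle$ on $V$ defines a positive self-adjoint operator $A$ on $H$ with compact resolvent. By \cite[Propositions A.1 and A.2]{AL},
\[
\Do(A)=\{u\in V\cap H^2:\partial_yu_1|_{\Gamma_u}=0\}.
\]
Put $V_\theta=\Do(A^{\theta/2})$ and $V_{-\theta}=V_\theta^*$ for $\theta\ge0$. Interpolation gives $V_\theta\hookrightarrow H^\theta$ for $\theta\in[0,2]$. On each horizontal Fourier mode, the eigenvalue problem for $A$ is an ODE with constant coefficients. Hence $A$ has an eigenbasis contained in $\mathscr T$. For a matrix field $F$, let $\Div F$ be the functional $\phi\mapsto-\int_\Dom F:\nabla\phi$.

\begin{lemma}\label{l:lin}
Let $\frac12<\beta<1$ and $\frac12<s<\frac32-\beta$. Suppose that $|F|\le|U|\,|u|$ with $U\in\YY_s$ and $u\in\mathbb E_\beta$.
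\begin{enumerate}
\item We have $\|F\|_{L^1((0,T)\times\Dom)}+\|\Div F\|_{L^2(0,T;V_{s-2})}\lesssim\|U\|_{\YY_s}\|u\|_{\mathbb E_\beta}$.
\item Let $U_0\in H$ and $f\in L^2(0,T;V_{s-2})$. Suppose that $U\in L^2(0,T;H)$ solves
\[
\partial_tU+AU+\Div F=f,\qquad U(0)=U_0,
\]
when tested against $\mathscr T$. Then
\[
\|U\|_{C([0,T];V_{s-1})}+\|U\|_{\YY_s}\le C(\|u\|_{\mathbb E_\beta})\big(\|U_0\|_H+\|f\|_{L^2(0,T;V_{s-2})}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u'+u''$ with $u'\in L^4$ and $u''\in L^\infty_\beta$, and fix $s'\in(\frac12,s)$. We use the Sobolev embeddings
\[
H^{1-s}\hookrightarrow L^{2/s}\cap L_y^{1/(s-1/2)}L^2_x,\qquad H^{s-1/2}\hookrightarrow L^{4/(3-2s)},\qquad H^{s'}\hookrightarrow L^\infty_yL^2_x .
\]
Since $y^{-\beta}\in L^{1/(3/2-s)}(0,a)$, H\"older's inequality gives, at each time,
\[
\int_\Dom|F||\Phi|\lesssim\big(\|u'\|_{L^4(\Dom)}\|U\|_{H^{s-1/2}}+\|u''\|_\beta\|U\|_{H^{s'}}\big)\|\Phi\|_{H^{1-s}}.
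\]
The choices $\Phi=1$ and $\Phi=\nabla\phi$ prove (1).

For (2), testing with eigenfunctions identifies $U$ with the variational solution in the triple $V_s\subset V_{s-1}\subset V_{s-2}$. Pair the equation with $A^{s-1}U$. The preceding bound, interpolation and Young's inequality give
\[
\frac{\dd}{\dd t}\|U\|_{V_{s-1}}^2+\|U\|_{V_s}^2\le C\big(\|u'\|_{L^4(\Dom)}^4+\|u''\|_\beta^{2/(s-s')}\big)\|U\|^2_{V_{s-1}}+C\|f\|^2_{V_{s-2}}.
\]
We conclude by Gronwall's lemma, since $L^\infty(0,T;V_{s-1})\cap L^2(0,T;V_s)\hookrightarrow\YY_s$.
\end{proof}

\subsection{Reflection and the regularised problem}\label{ss:reg}

Increasing $\alpha$ and $\gamma$ slightly, we assume that both are positive. Stopping $h_b$, we also assume that $\|h_b\|_{L^p(0,T;W^{-\alpha,q})}$ is bounded by a deterministic constant. The general case follows by locality of the It\^o integral.

Let $\DD=\T\times(\R/2a\Z)$, and let $|y|$ denote the distance to $\{y=0\}$. A vector field on $\DD$ is \emph{symmetric} if its first component is even in $y$ and its second is odd. Elements of $V$ extend to symmetric divergence-free fields in $H^1(\DD)$. A smooth symmetric field $r$ satisfies $r_2=\partial_yr_1=0$ on both walls. Therefore $\langle\Delta r,\phi\rangle=-\langle\nabla r,\nabla\phi\rangle$ on $\Dom$ for all $\phi\in V$. On $\DD$ we set
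\[
\mathbb P=\nabla^\perp\Delta^{-1}\curl,\qquad \RR=-\Delta^{-1}\curl\div,\qquad
\KK F(t)=-\int_0^te^{(t-t')\Delta}\mathbb P\div F(t')\,\dd t' .
\]

After reflection, the stress becomes the force $2\dot G\,\delta_0(y)\be_1$. Let $J_\eps=\chi(\eps D)$, where $\chi\in C_c^\infty(\R^2)$ is radial and equals $1$ near $0$. Then
\[
J_\eps(2G\delta_0\be_1)=\nabla^\perp\zeta+\bar G\be_1,\qquad
\zeta=-2\Delta^{-1}\partial_yJ_\eps(G\delta_0),\qquad \bar G=\frac{\langle G,1\rangle}{2\pi a}.
\]
For $\eps\in(0,1]$ this is a continuous martingale in a finite-dimensional subspace of $H$. By the classical theory, or by \cite[Theorem 3.3]{AL}, the problem
\begin{equation}\label{eq:ueps}
\dd u^\eps+\big(Au^\eps+\Div(u^\eps\otimes u^\eps)\big)\dd t=\dd(\nabla^\perp\zeta+\bar G\be_1),\qquad u^\eps(0)=u_0,
\end{equation}
has a unique adapted solution with paths in $C([0,T];H)\cap L^2(0,T;V)$.

Symmetric fields may slip along $\Gamma_b$, and we need to correct this. Let $\GG$ be the space of functions $g$ on $(0,T)\times\T$, extended by zero to $t<0$, for which
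\[
\|g\|_\GG^2=\|g\|_{L^\infty}^2+\int_0^1\!\int_{-1}^1\frac{\|g(\cdot-t',\cdot-x')-g\|^2_{L^2((0,T)\times\T)}}{(\sqrt{t'}+|x'|)^4}\,\dd x'\dd t'
\]
is finite. The integral converges if the $L^2$ increments are $O((\sqrt{t'}+|x'|)^{3/4})$. Fix a smooth even cutoff $\chi_b(y)$, supported in $\{|y|\ge a/2\}$ and equal to $1$ near $|y|=a$. Let $\jmath$ be a smooth probability density supported in $\{t>0\}$ and close to the origin. Put $\jmath_z=z^{-3}\jmath(t/z^2,x/z)$ and
\[
\Theta_g=\chi_b(y)\,z\,(\jmath_z*g)(t,x),\qquad z=a-y .
\]
Then $\Theta_g$ vanishes at $t=0$ and on $\partial\Dom$, and $\nabla^\perp\Theta_g=g\be_1$ on $\Gamma_b$. Up to bounded terms, $\partial_t\Theta_g$ and $\nabla^2\Theta_g$ have the form $\chi_bz^{-1}\tilde\jmath_z*g$ with $\int\tilde\jmath=0$. The Cauchy--Schwarz inequality and integration in $z$ give, with norms over $(0,T)\times\Dom$,
\begin{equation}\label{eq:lift}
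\|\nabla\Theta_g\|_{L^\infty}+\|\partial_t\Theta_g\|_{L^2}+\|\nabla^2\Theta_g\|_{L^2}\lesssim\|g\|_\GG .
\end{equation}

\subsection{Kernel estimates}\label{ss:kernel}

Let $\mathsf a$ be smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $n\ge0$, and let $\mathsf c$ be a Schwartz function. Let $k^\eps$, $\eps\ge0$, be the kernel of $\mathsf a(D)\mathsf c(\lambda D)J_\eps$ on $\DD$, with the zero mode removed. Then, for $\eta\in[0,1]$,
\begin{equation}\label{eq:ker}
|k^\eps(\bx)|\lesssim(|\bx|+\lambda)^{-2-n},\qquad
|k^\eps(\bx)-k^{\eps'}(\bx)|\lesssim(\eps+\eps')^\eta(|\bx|+\lambda)^{-2-n-\eta}.
\end{equation}
Indeed, the $j$-th dyadic block of $k^\eps$ is $O(2^{j(2+n)}(1+2^j|\bx|+2^j\lambda)^{-M})$ for every $M$. That of the difference vanishes unless $2^j(\eps+\eps')\gtrsim1$.

Next, let $k$ be a function on $\T$ with $\|k\|_{L^1}+\lambda\|k'\|_{L^1}\lesssim1$, where $\lambda\lesssim1$. Its dyadic blocks have $L^1$ norm $O(1\wedge(2^j\lambda)^{-1})$. Since $0<\alpha<1-\frac1q$, Bernstein's inequality gives
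\begin{equation}\label{eq:conv}
\|k*h\|_{L^{\bar q}(\T;\HH)}\lesssim\lambda^{-\alpha-1/q+1/\bar q}\|h\|_{W^{-\alpha,q}(\T;\HH)},\qquad q\le\bar q\le\infty .
\end{equation}
The same holds with $(\gamma,2)$ in place of $(\alpha,q)$. This covers $h=m(D)f$ with $f\in L^2(\T)$.

For $\bp=(p_1,p_2)\in(1,\infty]\times[1,\infty]$ we set
\[
L^\bp=L^{p_1}(0,T;L^{p_2}(\T)),\qquad|\bp|=\frac2{p_1}+\frac1{p_2},\qquad\|F\|_{\theta,\bp}=\sup_y|y|^\theta\|F(y)\|_{L^\bp}.
\]
Let $\CC^\eta_\theta$ be the space with norm $\|F\|_\theta+\sup|y|^\theta|F(t,\bx)-F(t',\bx)|/|t-t'|^\eta$.

By \eqref{eq:ker}, the kernel $K$ of $\KK$ satisfies $|\partial_t^i\nabla^nK|\lesssim(|\bx|+\sqrt t)^{-3-n-2i}$ for $t>0$. Young's inequality in $(t,x)$ therefore gives, for $\bar\bp\ge\bp$ componentwise and $j>|\bp|-|\bar\bp|$,
\begin{equation}\label{eq:K1}
\|\KK F(y)\|_{L^{\bar\bp}}\lesssim\int|y-y'|^{-j}\|F(y')\|_{L^\bp}\,\dd y' .
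\end{equation}
Now take two points at parabolic distance $d$, with depths $y_1,y_2$. For $j>|\bp|$ and $0\le\eta\le1\wedge(2-2/p_1)$,
\begin{equation}\label{eq:K2}
|\KK F(t_1,\bx_1)-\KK F(t_2,\bx_2)|\lesssim d^{\,\eta}\max_{i=1,2}\int|y_i-y'|^{-j-\eta}\|F(y')\|_{L^\bp}\,\dd y' .
\end{equation}
Where $|y_1-y'|\le2d$, this follows by estimating the two kernels separately. Elsewhere one uses the derivative bounds, noting that the jump of $K$ at $t=0$ contributes only on a time interval of length at most $d^2$.

\begin{lemma}\label{l:K}
Let $\theta\in[0,1)$.
\begin{enumerate}
\item If $\bar\bp\ge\bp$ and $|\bp|-|\bar\bp|<1-\theta$, then $\|\KK F\|_{0,\bar\bp}\lesssim\|F\|_{\theta,\bp}$.
\item If $\frac12<\sigma<1$ and $\theta+|\bp|<1+\sigma$, then for small $\eta>0$
\[
\|\KK F\|_{\CC^\eta_\sigma}+\|\KK F|_{y=a}\|_\GG\lesssim\|F\|_{\theta,\bp}+\|F\|_{2\sigma}.
\]
\end{enumerate}
\end{lemma}

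\begin{proof}
Part (1) is immediate from \eqref{eq:K1}. For (2), split $F$ at $|y'|=|y|/2$. Apply \eqref{eq:K1} with $\bp$ to the inner part and with $(\infty,\infty)$ to the outer part. For $j>|\bp|$ and small $j'>0$ we get
\begin{equation}\label{eq:K3}
|\KK F(t,\bx)|\lesssim|y|^{-j}\int_{|y'|<|y|/2}\|F(y')\|_{L^\bp}\,\dd y'+|y|^{1-2\sigma-j'}\|F\|_{2\sigma}.
\end{equation}
By \eqref{eq:K2}, the $\eta$-H\"older quotient in time obeys the same bound with an extra factor $|y|^{-2\eta}$. This proves the first estimate.

For the trace, split $F$ at $|y'|=a/2$. By \eqref{eq:K2}, the outer part gives a function that is $\frac34$-H\"older for the parabolic distance. The inner part gives a function $g$ with $\|g\|_{L^\infty}+\|\partial_xg\|_{L^\infty}+\|\partial_tg\|_{L^1}\lesssim\|F\|_{L^1}$. Its $L^2$ increments are thus $O(\sqrt{t'}+|x'|)$.
\end{proof}

\subsection{Probabilistic tools}\label{ss:prob}

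Let $\Phi$ be a continuous polynomial in the paths of finitely many Fourier modes of $B$. Let $\partial_f\Phi$ be its derivative in the direction $\int_0^\cdot f\,\dd t$, and let $\sup_f$ run over the unit ball of $L^2((0,T)\times\T)$. The Gaussian Poincar\'e inequality \cite[Theorem 2.2]{Pi} states that, for $2\le M<\infty$,
\begin{equation}\label{eq:poincare}
\|\Phi-\E\Phi\|_{L^M(\Omega)}\le C_M\big\|\sup\nolimits_f|\partial_f\Phi|\big\|_{L^M(\Omega)} .
\end{equation}
We also use the square function estimate \cite[Corollary 3.11]{NVW}. For $\mathcal E=L^{(p,q)}$ and adapted integrands $\Phi$, it reads
\begin{equation}\label{eq:square}
\Big\|\int_0^T\Phi\,\dd W_\HH\Big\|_{L^M(\Omega;\mathcal E)}\le C_M\Big\|\Big(\int_0^T\|\Phi(t')\|_\HH^2\,\dd t'\Big)^{1/2}\Big\|_{L^M(\Omega;\mathcal E)}.
\end{equation}

\begin{lemma}\label{l:kolm}
Let $F$ be a continuous symmetric random field and let $\theta,\eta_0,c>0$. Suppose that, for every $M$, we have $\|F(t,\bx)\|_{L^M(\Omega)}\le C_M|y|^{-\theta}$, and that the increments of $F$ over parabolic distance $d$ within $\{\lambda\le y\le2\lambda\}$ are bounded in $L^M(\Omega)$ by $C_Md^{\,\eta_0}\lambda^{-c}$. Then, for $\theta'>\theta$ and small $\eta>0$, the norm $\|F\|_{\CC^\eta_{\theta'}}$ has bounded moments.
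\end{lemma}

\begin{proof}
Interpolating the two assumptions bounds the increments by $C_Md^{\,\iota\eta_0}\lambda^{-\theta-\iota c}$ for every $\iota\in(0,1)$. Choose $\iota c<\theta'-\theta$, apply Kolmogorov's criterion on each strip, and sum over $\lambda=2^{-n}a$.
\end{proof}

\section{The Boundary Layer}\label{s:layer}

\subsection{Construction}

Let $O_t=2e^{t\Delta}\mathbb PJ_\eps(\delta_{(0,0)}\be_1)$. The mean-free solutions of the linear problems on $\DD$ are
\begin{align*}
w^{(0)}(t,\cdot,y)&=\int_0^tO_{t-t'}(\cdot,y)*h_b(t')\,\dd W_\HH(t'),\\
w^{(1)}(t,\cdot,y)&=\int_0^tO_{t-t'}(\cdot,y)*m(D)\,\dd B(t').
\end{align*}
We usually suppress the dependence on $\eps$.

\begin{proposition}\label{p:layer}
There are $\eta>0$ and $\sigma<1$ with
\begin{equation}\label{eq:sigma}
\sigma>\max\Big\{\gamma+\frac12,\ \alpha+\frac1q+\frac2p\Big\}
\end{equation}
such that the following holds. For each $\eps\in(0,1]$ there are a symmetric vector field $w=w^\eps$ and a matrix field $R=R^\eps$ with
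\begin{equation}\label{eq:w}
w=w^{(0)}+w^{(1)}+\KK(w\otimes w-R).
\end{equation}
Both are continuous adapted processes with values in a finite-dimensional space of trigonometric polynomials, and $R$ is a sum of tensor products of symmetric fields. They have the following properties.
\begin{enumerate}
\item $Z:=1+\|w\|_{\CC^\eta_\sigma}+\|R\|_\sigma$ has bounded moments. With $g=w_1|_{y=a}+\bar G$, we have $\E(\|g\|_\GG+\|\bar G\|_\GG)\lesssim1$.
\item Let $\eps_n\to0$ and let $(m_n,h_{b,n})\to(m,h_b)$ as in Theorem \ref{t:main}(2), with a uniform deterministic bound on $h_{b,n}$. Then the corresponding $(w,R,g,\bar G)$ converge in probability in $\CC^\eta_\sigma\times L^\infty_\sigma\times\GG\times\GG$. The limit depends only on $(m,h_b)$.
\item For $\phi\in\mathscr T$, $t\le T$ and $\lambda\le a$,
\[
\Big\|\int_0^t\!\int_{\{0<y<\lambda\}}w\otimes w:\nabla\phi\Big\|_{L^2(\Omega)}\le C(\phi)\lambda^{1-\sigma}.
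\]
\end{enumerate}
\end{proposition}

The boundary layer in Definition \ref{d:sol} is $\lim_{\eps\to0}w^\eps$.

\begin{proof}
Choose $\delta\in(\alpha,\frac12-\gamma)$ with $1/\delta\notin\mathbb N$, and set $N=\lfloor1/\delta\rfloor$. For $\theta\in(0,1)$ let $\bp_\theta=(3/\theta,3/\theta)$, so that $|\bp_\theta|=\theta$.

\emph{Step 1: The linear terms.}
By \eqref{eq:ker}, we may apply \eqref{eq:conv} to $k=\lambda^{1+n}\nabla^nO_t(\cdot,y)$ with $\lambda=|y|+\sqrt t$. The Burkholder--Davis--Gundy and H\"older inequalities then give
\[
\|w^{(0)}(t,\bx)\|_{L^M(\Omega)}\lesssim|y|^{-\alpha-1/q-2/p},\qquad\|w^{(1)}(t,\bx)\|_{L^M(\Omega)}\lesssim|y|^{-\gamma-1/2}.
\]
They also give the increment bound of Lemma \ref{l:kolm} with $\eta_0=1-2/p$. So $w^{(0)}$ and $w^{(1)}$ have bounded moments in $\CC^\eta_\theta$ whenever $\theta$ exceeds the respective exponent. At $y=a$ the kernel is smooth up to $t=0$. By the It\^o isometry, the $L^2$ increments of the traces and of $\bar G$ have second moment $O(t'+|x'|^2)$. This bounds their $\GG$ norms.

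By \eqref{eq:square}, \eqref{eq:conv} with $\bar q=q$, and the inequalities of Minkowski and Young,
\[
\|\partial_y^nw^{(0)}(y)\|_{L^M(\Omega;L^{(p,q)})}\lesssim\Big(\int_0^T(|y|+\sqrt t)^{-2-2n-2\alpha}\,\dd t\Big)^{1/2}\lesssim|y|^{-n-\alpha},\qquad n=0,1.
\]
Integrating from $y$ to $a$, we obtain
\[
\|w^{(0)}\|_{\theta,(p,q)}\lesssim\|w^{(0)}(a)\|_{L^{(p,q)}}+\int_0^ay^\theta\|\partial_yw^{(0)}(y)\|_{L^{(p,q)}}\,\dd y .
\]
This has bounded moments for every $\theta>\alpha$.

Finally, \eqref{eq:conv} gives $\|O_t(\cdot,y)*m(D)f\|_{L^{3/\theta}}\lesssim t^{-(3/2+\gamma-\theta/3)/2}\|f\|_{L^2}$. If $\theta>\gamma+\frac12$, the exponent of $1/t$ is less than $\frac12+\frac\theta3$. Young's inequality in time then yields $\sup_f\|\partial_fw^{(1)}\|_{0,\bp_\theta}\lesssim1$.

\emph{Step 2: The non-integrable products.}
For $2\le k\le N$ define
\[
w^{(k)}=\sum_{i,j\ge1,\ i+j=k}\KK(w^{(i)}\otimes w^{(j)}).
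\]
We claim that, for $1\le k\le N$, $\theta\in(1-k\delta,1)$ and small $\eta$,
\begin{equation}\label{eq:trees}
\|w^{(k)}\|_{\CC^\eta_\theta}+\sup\nolimits_f\|\partial_fw^{(k)}\|_{0,\bp_\theta}\quad\text{has bounded moments.}
\end{equation}
For $k=1$ this is Step 1. We argue by induction. Let $F=w^{(i)}\otimes w^{(j)}$ with $i+j=k$.

The law of $B$ is invariant under translations and under $B(x)\mapsto-B(-x)$. The latter map acts on each $w^{(i)}$ by reflecting $x$ and changing the sign of the first component. Hence $\E F$ is diagonal and independent of $x$. Its divergence is a gradient, so $\E\KK F=0$. The same is true if $F$ is multiplied by a function of $y$.

Take $\theta_i,\theta_j$ slightly larger than $1-i\delta$ and $1-j\delta$. Then $\theta_i+\theta_j-1$ is slightly larger than $1-k\delta>0$. The derivative $\partial_fF$ is a sum of two terms. By the induction hypothesis, their norms $\|\cdot\|_{\theta_j,\bp_{\theta_i}}$ and $\|\cdot\|_{\theta_i,\bp_{\theta_j}}$, respectively, are bounded uniformly in $f$ by a variable $Z'$ with bounded moments. Lemma \ref{l:K}(1) now gives the derivative bound in \eqref{eq:trees}. Moreover, \eqref{eq:K1} with $\bar\bp=(\infty,\infty)$ gives
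\[
\sup\nolimits_f|\partial_f\KK F(t,\bx)|\lesssim Z'|y|^{-\theta}\qquad\text{for every }\theta>\theta_i+\theta_j-1 .
\]
By \eqref{eq:K2}, the increments of $\partial_f\KK F$ within $\{\lambda\le y\le2\lambda\}$ are $O(Z'd^{\,\eta_0}\lambda^{-2})$ for small $\eta_0$. Inequality \eqref{eq:poincare} and Lemma \ref{l:kolm} complete the induction.

For the trace at $y=a$, split $F$ at $|y'|=a/2$. The outer part is bounded and is treated as in Lemma \ref{l:K}. For the inner part, \eqref{eq:poincare} and \eqref{eq:K2} with $\eta=1$ bound the increments in $L^2(\Omega)$ by $Cd$. Thus $\E\|w^{(k)}|_{y=a}\|_\GG\lesssim1$.

\emph{Step 3: The integrable products.}
Set
\[
w_{[0]}=\sum_{k=0}^Nw^{(k)},\qquad Q=\sum_{i,j\ge1,\ i+j\le N}w^{(i)}\otimes w^{(j)},\qquad R_0=w_{[0]}\otimes w_{[0]}-Q,
\]
and define recursively
\[
w_{[n+1]}=w_{[n]}+\KK R_n,\qquad R_{n+1}=w_{[n]}\otimes\KK R_n+\KK R_n\otimes w_{[n+1]} .
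\]
Each pair $(w_{[n]},R_n)$ satisfies \eqref{eq:w}. Up to transposition, $R_0$ consists of the following terms. Their norms $\|\cdot\|_{\theta,\bp}$ have bounded moments for the indicated exponents:
\[
\begin{array}{lll}
w^{(i)}\otimes w^{(j)},\ i+j>N: &\theta>2-(N+1)\delta,\quad&\bp=(\infty,\infty);\\[2pt]
w^{(0)}\otimes w^{(k)},\ k\ge1: &\theta>1-\delta+\alpha,&\bp=(p,q);\\[2pt]
w^{(0)}\otimes w^{(0)}: &\theta>2\alpha,&\bp=(p/2,q/2).
\end{array}
\]
By Hypothesis \ref{hyp} and the choice of $\delta$, in each case we can take $\theta<1$ with $\theta+|\bp|<2$. Fix $\sigma\in(1-\delta,1)$ satisfying \eqref{eq:sigma} and such that $\theta<\sigma$ and $\theta+|\bp|<1+\sigma$ in all three cases.

Since $\|R_0\|_{2\sigma}$ has bounded moments, Lemma \ref{l:K}(2) controls $\KK R_0$ in $\CC^\eta_\sigma$ and its trace in $\GG$. Lemma \ref{l:K}(1) controls $\|\KK R_0\|_{0,\bp}$ for a multiple $\bp$ of $(p,q)$ with $|\bp|\le\sigma$. Hence $\|R_1\|_{\sigma,\bp}+\|R_1\|_{2\sigma}$ has bounded moments, and the lemma applies again. Each repetition lowers $|\bp|$ by $(1-\sigma)/2$, until $|\bp|=0$. After finitely many steps, therefore, $(w,R):=(w_{[n]},R_n)$ satisfies (1).

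\emph{Step 4: Proof of (2) and (3).}
The estimates of Step 1 are linear in the kernel and in the data. By \eqref{eq:ker}, the difference between two sets of data obeys the same estimates with a factor tending to zero, once $\alpha$ and $\gamma$ are slightly increased. Here we use that $\sup_k(1+|k|)^{-\gamma'}|m_n(k)-m(k)|\to0$ for $\gamma'>\gamma$. The increase is harmless because all conditions on the exponents are strict. Steps 2 and 3 are bilinear, and the differences in Step 2 are still centred. So the factor tending to zero propagates through them, which proves (2).

For (3), write $w\otimes w=Q+R_0+\dots+R_n$. By Step 3, the residuals contribute $O(\lambda^{1-\sigma})$. The contribution of $Q$ is centred, because $\E Q$ is diagonal and independent of $x$, while $\partial_x\phi_1=-\partial_y\phi_2$ has zero average in $x$. By \eqref{eq:poincare} and \eqref{eq:trees}, its $L^2(\Omega)$ norm is at most $C\int_0^\lambda y^{-\sigma}\dd y$.
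\end{proof}

\subsection{Moving frames}\label{ss:frames}

Let $\fx$ be an adapted, absolutely continuous real process, and let $\mathsf T_tf=f(\cdot+\fx(t))$ denote horizontal translation. By L\'evy's characterisation, $(\int_0^\cdot\mathsf T_t\,\dd B,W_\HH)$ is again a cylindrical Brownian motion. Also, $\mathsf T_th_b(t)$ has the same norm as $h_b(t)$.

Let $\tilde w=\nabla^\perp\tilde\Psi$, $\tilde R$ and $Z^\fx$ be the objects of Proposition \ref{p:layer} for these translated data, with $\tilde\Psi$ odd in $y$. Then \emph{$Z^\fx$ has bounded moments, uniformly in $\fx$}. We translate back by setting $(w^\fx,\Psi^\fx,R^\fx)=\mathsf T_t^{-1}(\tilde w,\tilde\Psi,\tilde R)$. Equation \eqref{eq:w} becomes
\begin{equation}\label{eq:frame}
\dd\Psi^\fx=\big(\Delta\Psi^\fx-\dot\fx\,\partial_x\Psi^\fx+\RR(w^\fx\otimes w^\fx-R^\fx)\big)\dd t+\dd\zeta .
\end{equation}
We omit the superscript when $\fx=0$.

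\section{The Energy Estimate}\label{s:energy}

Set $\nu=(1-\sigma)/4$ and $\beta=1-2\nu$, so that $2\beta=1+\sigma=2-4\nu$. We decrease $\eta$ so that $\eta\le\nu/5$ and $\eta<\frac12-\frac1p$. This section proves the following bound.

\begin{proposition}\label{p:energy}
The norms $\|u^\eps\|_{\mathbb F_\beta}$ are bounded in probability, uniformly for $\eps\in(0,1]$ and for $u_0$ in bounded subsets of $H$.
\end{proposition}

We fix $\eps$, write $u=u^\eps$, and extend $u$ symmetrically to $\DD$.

\subsection{The transported corrector}

Let $\varrho$ be a smooth radial probability density supported in the ball of radius $\frac12$. Then $\hat\varrho>0$ on $\{|k|\le2\}$. Let $\vartheta$ be smooth, radial and supported in $\{\frac12\le|k|\le2\}$, with $\sum_{\ell\in2^\Z}\vartheta(\ell k)=1$ for $k\neq0$. Let $\varrho_\ell$ be the periodisation of $\ell^{-2}\varrho(\cdot/\ell)$, and put $\varphi_\ell=\ell^2\Delta\varrho_\ell$. Let $\tilde\varphi_\ell$ be the kernel on $\DD$ of the multiplier $-\vartheta(\ell k)/(|\ell k|^2\hat\varrho(\ell k))$. Convolution with $\tilde\varphi_\ell*\varphi_\ell$ is then $\vartheta(\ell D)$.

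All sums over $\ell$ run over dyadic $\ell\in[\ell_*,\ell_0]$. We fix $\ell_0\ge1$, depending only on $a$, so that $\Pi=\sum_\ell\vartheta(\ell D)$ is the identity on nonzero frequencies of size at most $1/\ell_*$. We take $\ell_*$ small enough that $\Pi\zeta=\zeta$. With
\[
\|Y\|_{(\ell)}=\sup_\bx\ell^2(1+|\bx|/\ell)^{10}\big(|Y(\bx)|+\ell|\nabla Y(\bx)|\big),
\]
scaling gives
\begin{equation}\label{eq:packet}
\|e^{t\Delta}\tilde\varphi_\ell\|_{(\ell)}+\ell^2\|\Delta e^{t\Delta}\tilde\varphi_\ell\|_{(\ell)}\lesssim e^{-ct/\ell^2}.
\end{equation}
Since $\varphi_\ell*\RR F=-\ell^2\varrho_\ell*\curl\div F$, we also have the local bound
\begin{equation}\label{eq:local}
|\varphi_\ell*\RR F(\bx)|\lesssim\ell^{-2}\int_{|\bx'-\bx|\le\ell}|F(\bx')|\,\dd\bx' .
\end{equation}

Let $\omega_\ell$ be the periodisation of $\frac1{2\pi}\ell(|\bx|^2+\ell^2)^{-3/2}$. It has mass one, is comparable to $\ell(|\bx|+\ell)^{-3}$, and satisfies $|\nabla\omega_\ell|\lesssim\omega_\ell/(|\bx|+\ell)$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and let $\mu\ge1$ be a parameter. For $b\in H^1(\DD;\R^2)$ define
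\[
S=\mu+\big(\mathcal M|\nabla b|^{3/2}\big)^{2/3},\qquad S_\ell=\omega_\ell*S,\qquad b_\ell=\varrho_\ell*b .
\]
We use three classical facts. The maximal theorem gives $\|S\|_{L^2}\lesssim\mu+\|\nabla b\|_{L^2}$, and it shows that $b\mapsto S$ is Lipschitz from $H^1$ to $L^2$. The Coifman--Rochberg theorem \cite{CR}, which states that $\mathcal M((\mathcal Mf)^\theta)\le C_\theta(\mathcal Mf)^\theta$ for $\theta\in(0,1)$, gives $\mathcal MS\lesssim S$. The pointwise Sobolev inequality \cite{Ha} gives $|b(\bx)-b(\bx')|\lesssim|\bx-\bx'|(S(\bx)+S(\bx'))$ almost everywhere. Consequently, for almost every $\bx$ and every $\bx'$,
\begin{equation}\label{eq:S}
\begin{gathered}
S_\ell(\bx)\lesssim S(\bx),\qquad S_\ell(\bx')\lesssim(1+|\bx-\bx'|/\ell)^3S_\ell(\bx),\\
|b(\bx)-b_\ell(\bx')|\lesssim(|\bx-\bx'|+\ell)\big(S(\bx)+S_\ell(\bx')\big).
\end{gathered}
\end{equation}
If $b$ is symmetric, we mollify the pointwise inequality and compare $(x,y)$ with $(x,-y)$. This gives
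\begin{equation}\label{eq:vert}
|(b_\ell)_2(\bx)|\le C_0|y|S_\ell(\bx).
\end{equation}

To each scale $\ell$ and each label $\bz\in\DD$ we attach a position $X=X_{\ell,\bz}(t)$ and a trigonometric polynomial $Y=Y_{\ell,\bz}(t,\cdot)$. They start from $X(0)=\bz$ and $Y(0)=0$, and they solve
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dot X&=b_\ell(X),\\
\dd Y&=(\Delta-\kappa)Y\,\dd t+\tilde\varphi_\ell\,\dd\NN,\qquad\kappa=4C_0(\ell_0/\ell)^\nu S_\ell(X),\\
\dd\NN&=\big(\varphi_\ell*\RR(r\otimes r)\big)(X)\,\dd t+\dd\Xi,\qquad\dd\Xi=(\varphi_\ell*\dd\zeta)(X).
\end{aligned}\right.
\end{equation}
The system is closed by
\[
\psi_\ell(t,\bx)=\int_\DD Y_{\ell,\bz}\big(t,\bx-X_{\ell,\bz}(t)\big)\,\dd\bz,\qquad\psi=\sum_\ell\psi_\ell,\qquad r=\nabla^\perp\psi,\qquad b=u-r .
\]

This is a stochastic differential equation for the finitely many maps $\bz\mapsto(X_{\ell,\bz}-\bz,Y_{\ell,\bz})$. They take values in finite-dimensional spaces, and we regard them as elements of $H^2(\DD)$, which is an algebra. The functions composed with $X$ are smooth. Hence the coefficients are Lipschitz on bounded sets, with constants $C(1+\|u(t)\|_{H^1}+\|h_b(t)\|_{W^{-\alpha,q}})$ that are square integrable in time. Here $C$ may depend on $\eps,\ell_*,\mu$. So there is a unique maximal adapted solution. It exists as long as $r$ stays bounded, because then the flows stay smooth and the equation for $Y$ is linear. By uniqueness and invariance under reflection, $\psi$ is odd in $y$, so $r$ and $b$ are symmetric.

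Since $\div b_\ell=0$, each map $\bz\mapsto X_{\ell,\bz}(t)$ preserves Lebesgue measure. Therefore
\[
\int_\DD\tilde\varphi_\ell(\cdot-X)\,\dd\NN\,\dd\bz=\vartheta(\ell D)\big(\RR(r\otimes r)\,\dd t+\dd\zeta\big).
\]
Summing over $\ell$ yields
\begin{equation}\label{eq:psi}
\dd\psi=\big(\Delta\psi-b\cdot\nabla\psi+\RR(r\otimes r)+E+E_*\big)\dd t+\dd\zeta,
\end{equation}
where $E_*=(\Pi-1)\RR(r\otimes r)$ and
\[
E(\bx)=\sum_\ell\int_\DD\Big[\big(b(\bx)-b_\ell(X)\big)\cdot\nabla Y(\bx-X)-\kappa Y(\bx-X)\Big]\dd\bz .
\]

We measure the packets by
\begin{align*}
\mathcal A_\ell(t,\bx)&=\int_\DD\|Y_{\ell,\bz}(t)\|_{(\ell)}\,\ell^{-2}\big(1+|\bx-X_{\ell,\bz}(t)|/\ell\big)^{-6}\,\dd\bz,\\
\mathcal Y(t)&=C_1\sup_\bx\sum_\ell\big(\ell^{-1}|y|^\beta+\ell^{-\nu}\big)\mathcal A_\ell(t,\bx).
\end{align*}
By \eqref{eq:S}, we can fix $C_1$ so that
\begin{equation}\label{eq:control}
|r|\le\mathcal Y\,|y|^{-\beta},\qquad|E|\le\mathcal Y\,S .
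\end{equation}
The processes $\mathcal Y$ and $\|E_*\|_{L^\infty}$ are continuous and start from zero. Let $\tau$ be the first time one of them reaches $1$, and let $\tau=T$ if there is no such time. The solution of \eqref{eq:system} exists on $[0,\tau]$.

\subsection{Comparison with the boundary layer}

The bound \eqref{eq:control} does not make $r\otimes r$ integrable uniformly in $\eps$. We therefore compare $r\otimes r$ with the square of the boundary layer in a frame $\fx$. Set
\[
F=r\otimes r-w^\fx\otimes w^\fx+R^\fx,\qquad f=E+E_*-(b-\dot\fx\be_1)\cdot\nabla\psi .
\]
Subtracting \eqref{eq:frame} from \eqref{eq:psi} removes the noise:
\begin{equation}\label{eq:diff}
(\partial_t+\dot\fx\partial_x-\Delta)(\psi-\Psi^\fx)=\RR F+f .
\end{equation}
We write $|F(t)|_\ell=\int_\DD|F(t,\bx)|\,\omega_\ell(\bx-\fx(t)\be_1)\,\dd\bx$, and likewise for $f$.

\begin{lemma}\label{l:compare}
For every interval $I\subset[0,\tau]$ with $|I|\le\ell^2$,
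\begin{equation}\label{eq:comp1}
\int_I|F|_\ell\,\dd t\lesssim(Z^\fx)^{2+1/\nu}\Big(\ell^{-\beta}|I|^{1-\beta/2}+|I|^\nu\int_I|f|_\ell\,\dd t\Big).
\end{equation}
For $\fx=0$ and $t\le\tau$,
\begin{equation}\label{eq:comp2}
\|F\|_{L^2(0,t;L^1)}\le C(Z)+C\|f\|_{L^2(0,t;L^1)} .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $t\le\ell^2$,
\begin{equation}\label{eq:weight}
\int_\DD(|\bx-\bx'|+\sqrt t)^{-3}|y|^{-\beta}\omega_\ell(\bx)\,\dd\bx\lesssim t^{\nu-1}\omega_\ell(\bx').
\end{equation}
If $|\bx|\ge|\bx'|/2$ or $|\bx'|\le\ell$, then $\omega_\ell(\bx)\lesssim\omega_\ell(\bx')$, and the remaining factors have integral $O(t^{-(1+\beta)/2})=O(t^{\nu-1})$. Otherwise $|\bx-\bx'|^{-3}\lesssim\ell^{-1}\omega_\ell(\bx')$, and we use $\int|y|^{-\beta}\omega_\ell\lesssim\ell^{-\beta}$. This proves \eqref{eq:weight}.

Let $t_0$ be the left endpoint of $I$ and put $U=\mathsf T_t(r-w^\fx)$. On $[0,\tau]$ we have
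\[
|U|\lesssim Z^\fx|y|^{-\beta},\qquad|\mathsf T_tF|\lesssim Z^\fx|y|^{-\beta}(|U|+1).
\]
In particular, $|e^{(t-t_0)\Delta}U(t_0)|\lesssim Z^\fx(t-t_0)^{-\beta/2}$. By \eqref{eq:diff}, $(\partial_t-\Delta)U=\nabla^\perp\mathsf T_t(\RR F+f)$. Duhamel's formula, \eqref{eq:ker} and \eqref{eq:weight} give, for $t\in I$,
\[
|F(t)|_\ell\le C(Z^\fx)^2\ell^{-\beta}(t-t_0)^{-\beta/2}+CZ^\fx\int_{t_0}^t(t-t')^{\nu-1}\big(|F(t')|_\ell+|f(t')|_\ell\big)\dd t' .
\]
Suppose that $CZ^\fx|I|^\nu/\nu\le\frac12$. Then Young's inequality lets us absorb the term containing $F$, and for $j=1,2$ we get
\[
\big\||F|_\ell\big\|_{L^j(I)}\lesssim(Z^\fx)^2\ell^{-\beta}|I|^{1/j-\beta/2}+Z^\fx|I|^\nu\big\||f|_\ell\big\|_{L^j(I)} .
\]
A general interval is a union of $O((Z^\fx)^{1/\nu})$ such intervals. Taking $j=1$ gives \eqref{eq:comp1}. Taking $j=2$ and $\ell=1$ gives \eqref{eq:comp2}, since $\omega_1$ is comparable to $1$ and $Z|I|^\nu\lesssim1$ on each piece.
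\end{proof}

\subsection{Smallness of the corrector}

Fix $\ell$ and $\bz$, write $X=(X_1,X_2)$, and set $\lambda(t)=|X_2(t)|+\ell$. By \eqref{eq:vert} and the definition of $\kappa$,
\begin{equation}\label{eq:lambda}
|\dot\lambda|\le|\dot X_2|\le\kappa\lambda/4 .
\end{equation}
Call an interval $I\subset[0,\tau]$ \emph{short} if $\int_I(\kappa+\ell^{-2})\,\dd t\le1$. On a short interval, $\lambda$ varies by a factor of at most $e^{1/4}$. Moreover $|I|\le\ell^2$ and $|I|\lesssim1/\mu$.

\begin{lemma}\label{l:incr}
There are random variables $Z_{\ell,\bz}$ with bounded moments, uniformly in $\bz$, such that for every short interval $I=[t_0,t_1]$
\[
|\NN(t_1)-\NN(t_0)|\lesssim Z_{\ell,\bz}\,|I|^\eta\,\ell^{2-3\eta}\,\lambda(t_1)^{-2+3\nu}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Packets away from the surface.}
Suppose that $|X_2|\ge2\ell$ on $I$. By \eqref{eq:local} and \eqref{eq:control}, the drift of $\NN$ contributes at most $C|I|\lambda^{-2\beta}$. This is within the claimed bound.

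For the martingale, note that $\varphi_\ell*\zeta=-2\ell^2\partial_yJ_\eps\varrho_\ell*(G\delta_0)$. By \eqref{eq:ker}, \eqref{eq:conv} and \eqref{eq:sigma}, the diffusion coefficient of $\Xi$ has norm at most
\[
C\ell^2\lambda^{-2}\big(\lambda^{-\gamma-1/2}+\lambda^{-\alpha-1/q}\|h_b\|_{W^{-\alpha,q}}\big)\lesssim\ell\lambda^{-1-\sigma}\big(1+\ell^{2/p}\|h_b\|_{W^{-\alpha,q}}\big).
\]
Let $\hat\Xi=\int_0^{\cdot\wedge\tau}\ell^{-2}\lambda^{1+\sigma}\dd\Xi$. Its quadratic variation over any interval $I'$ of length at most $2\ell^2$ is $O((|I'|/\ell^2)^{1-2/p})$. Cover $[0,T]$ by $O(\ell^{-2})$ overlapping intervals of length $2\ell^2$, and apply Kolmogorov's criterion on each with a moment $M\ge2/\eta$. Taking the maximum costs a factor $\ell^{-2/M}$. Hence the increments of $\hat\Xi$ over all intervals with $|I'|\le\ell^2$ are at most $Z'|I'|^\eta\ell^{-3\eta}$, where $Z'$ has bounded moments. Integrating by parts and using \eqref{eq:lambda}, we obtain
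\[
|\Xi(t_1)-\Xi(t_0)|\lesssim Z'|I|^\eta\ell^{2-3\eta}\lambda(t_1)^{-2+4\nu}.
\]

\emph{Step 2: Packets near the surface.}
In the remaining case $\lambda\le4\ell$ on $I$, so we need a bound of order $|I|^\eta\ell^{3\nu-3\eta}$. We use the adapted frame $\fx(t)=X_1(t\wedge\tau)$. By \eqref{eq:frame},
\begin{equation}\label{eq:split}
\dd\NN=(\varphi_\ell*\RR F)(X)\,\dd t+\big(\varphi_\ell*(\dd\tilde\Psi-\Delta\tilde\Psi\,\dd t)\big)(0,X_2).
\end{equation}
Put $\Phi_t(y)=\varphi_\ell*(\tilde\Psi(t)-\tilde\Psi(t_0))(0,y)$. The integral over $I$ of the second term in \eqref{eq:split} equals
\[
\Phi_{t_1}(X_2(t_1))-\int_I\dot X_2\,\Phi_t'(X_2)\,\dd t-\int_I(\Delta\varphi_\ell*\tilde\Psi)(0,X_2)\,\dd t .
\]
Since $\varphi_\ell*\tilde\Psi=\ell^2\varrho_\ell*\curl\tilde w$, we have
\[
|\Phi_t|+\ell|\Phi_t'|\lesssim Z^\fx|I|^\eta\ell^{1-\sigma},\qquad|\Delta\varphi_\ell*\tilde\Psi|\lesssim Z^\fx\ell^{-1-\sigma}.
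\]
Also $\int_I|\dot X_2|\,\dd t\le\ell$ by \eqref{eq:lambda}. So the second term contributes at most $CZ^\fx|I|^\eta\ell^{4\nu-2\eta}$.

By \eqref{eq:local}, the first term in \eqref{eq:split} contributes at most $C\int_I|F|_\ell\,\dd t$. To apply Lemma \ref{l:compare}, we show that
\begin{equation}\label{eq:fbound}
|f|_\ell\lesssim S_\ell(X)\qquad\text{on }I.
\end{equation}
First, $|E+E_*|\le2S$, and $|S|_\ell=S_\ell(\fx\be_1)\lesssim S_\ell(X)$ by \eqref{eq:S}. Next, set $\tilde b=b-\dot\fx\be_1$ and $\omega=\omega_\ell(\cdot-\fx\be_1)$. By \eqref{eq:S} and \eqref{eq:vert},
\[
|\tilde b(\bx)|\lesssim(|\bx-\fx\be_1|+\ell)\big(S(\bx)+S_\ell(X)\big).
\]
We now use $\beta<1$, the embedding $W^{1,1}\hookrightarrow L^\infty$ in the variable $y$, and $|\nabla b|\le S$. They give
\[
|\tilde b\cdot\nabla\psi|_\ell\le\int_\DD|\tilde b\omega||y|^{-\beta}\lesssim\int_\DD\big(|\tilde b\omega|+|\partial_y(\tilde b\omega)|\big)\lesssim\int_\DD\big(S+S_\ell(X)\big)\omega\lesssim S_\ell(X).
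\]
This proves \eqref{eq:fbound}. Since $I$ is short, it follows that $\int_I|f|_\ell\,\dd t\lesssim\ell^\nu$. Then \eqref{eq:comp1} gives
\[
\int_I|F|_\ell\,\dd t\lesssim(Z^\fx)^{2+1/\nu}|I|^\eta\ell^{3\nu-2\eta}.
\]
The lemma follows with $Z_{\ell,\bz}=Z'+(Z^\fx)^{2+1/\nu}$, whose moments are bounded by Section \ref{ss:frames}.
\end{proof}

We take versions of the stochastic integrals above that are jointly measurable in $\bz$. By Fubini's theorem, Lemma \ref{l:incr} then holds almost surely for almost every $\bz$.

\begin{lemma}\label{l:small}
We have
\[
\E\sup_{t\le\tau}\mathcal Y(t)\lesssim\mu^{-\eta},\qquad\E\sup_{t\le\tau}\|E_*(t)\|_{L^\infty}^{1/2}\le C(\eps)\,\ell_*^{\nu}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The bound on $\mathcal Y$.}
For $t\le\tau$,
\begin{equation}\label{eq:Y}
Y(t)=\int_0^te^{-\int_{t'}^t\kappa}\,e^{(t-t')\Delta}\tilde\varphi_\ell\,\dd\NN(t').
\end{equation}
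Going backwards from $t_0=t$, divide $[0,t]$ into short intervals $[t_{j+1},t_j]$ with $\int_{t_j}^t(\kappa+\ell^{-2})=j$. The last interval may be incomplete. By \eqref{eq:packet}, the supremum and the total variation of the integrand on $[t_{j+1},t_j]$, measured in $\|\cdot\|_{(\ell)}$, are at most $C\exp(-\int_{t_j}^t(\kappa+c\ell^{-2}))$. By \eqref{eq:lambda},
\[
\lambda(t_j)^{-2+3\nu}\le\lambda(t)^{-2+3\nu}\exp\Big(\frac12\int_{t_j}^t\kappa\Big).
\]
We integrate by parts on each interval, apply Lemma \ref{l:incr} with $|I|\lesssim1/\mu$, and sum the resulting geometric series. This gives
\[
\|Y_{\ell,\bz}(t)\|_{(\ell)}\lesssim\mu^{-\eta}Z_{\ell,\bz}\,\ell^{2-3\eta}\lambda(t)^{-2+3\nu}.
\]
Insert this into $\mathcal A_\ell$ and use $|y|+\ell\le\lambda(1+|\bx-X|/\ell)$. Since the flow preserves measure, H\"older's inequality yields
\[
\mathcal A_\ell(t,\bx)\lesssim\mu^{-\eta}\|Z_{\ell,\cdot}\|_{L^M(\DD)}\,\ell^{2-3\eta-2/M}(|y|+\ell)^{-2+3\nu}.
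\]
Take $M=2/\eta$ and set $Z_*=\sum_\ell\ell^\eta\|Z_{\ell,\cdot}\|_{L^M(\DD)}$, so that $\E Z_*\lesssim1$. As $5\eta\le\nu$,
\[
\mathcal A_\ell\lesssim\mu^{-\eta}Z_*\,\ell^{2-\nu}(|y|+\ell)^{-2+3\nu}.
\]
The first assertion follows from
\[
\sum_\ell\ell^{1-\nu}(|y|+\ell)^{-2+3\nu}\lesssim|y|^{-\beta},\qquad\sum_\ell\ell^{2-2\nu}(|y|+\ell)^{-2+3\nu}\lesssim1 .
\]

\emph{Step 2: The bound on $E_*$.}
Let $L=\sup_{t\le\tau}\|r\|_{L^\infty}$, which is finite. By \eqref{eq:local} and \eqref{eq:control}, the drift of $\NN$ is $O(L\ell^{-\beta})$. Hence \eqref{eq:Y} gives
\[
\|Y\|_{(\ell)}\lesssim L\ell^{2-\beta}+\sup_{t\le\tau}|\Xi| .
\]
Since $\varphi_\ell*\zeta=\ell^2\varrho_\ell*\Delta\zeta$, the last term has $L^4(\Omega)$ norm at most $C(\eps)\ell^2$. Arguing as in Step 1 with $M=4$, and using $\beta>\frac12$, we find
\begin{equation}\label{eq:UV}
\|\nabla\psi_\ell\|_{L^\infty}\lesssim\ell^{1-\beta}(L+Z_\eps),\qquad\E Z_\eps\le C(\eps).
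\end{equation}
The bound $\mathcal Y\le1$ also gives $\|\nabla\psi_\ell\|_{L^\infty}\lesssim\ell^{-1}$. Use this for $\ell\ge\ell_1$ and \eqref{eq:UV} for $\ell<\ell_1$. If $\ell_1$ is a small constant, we can absorb $L$ and obtain $L\lesssim1+Z_\eps$.

The spectrum of $\psi_\ell$ lies in an annulus of size $1/\ell$. So \eqref{eq:UV} implies $\|r\|_{C^{1-\beta}}\lesssim1+Z_\eps$. Therefore $\|E_*\|_{L^\infty}\lesssim\ell_*^{2\nu}(1+Z_\eps)^2$.
\end{proof}

\subsection{The finite-energy part}

\begin{proof}[Proof of Proposition \ref{p:energy}]
Let $c_0\in(0,1)$ be a small constant, fixed below. Using Lemma \ref{l:small} and Proposition \ref{p:layer}, we choose $\mu$ and $L$ large, independently of $\eps$, and then $\ell_*$ small. In this way the event
\[
\tau=T,\qquad\sup_{t\le T}\mathcal Y\le c_0,\qquad Z+\|g\|_\GG+\|\bar G\|_\GG\le L
\]
has probability as close to one as we wish. We argue on this event. Constants $C_*$ may depend on $L$ and $\mu$, and $\|\cdot\|_{2,t}$ is the $L^2$ norm over $(0,t)\times\Dom$.

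\emph{Step 1: The no-slip condition.}
Let $\Theta'=\chi_b(\psi-\Psi)$, and use \eqref{eq:diff} with $\fx=0$. The commutator $[\Delta,\chi_b](\psi-\Psi)$ is bounded by $C_*$. By \eqref{eq:control},
\[
\|E\|_{L^2}+\|f\|_{L^1}+\|\chi_bf\|_{L^2}\le Cc_0\|b\|_{H^1}+C_* .
\]
The operator $\RR$ is bounded on $L^2$ and its kernel is smooth away from the origin. Since $|F|\le C_*$ on $\{|y|\ge a/4\}$, we get $\|\chi_b\RR F\|_{L^2}\le C\|F\|_{L^1}+C_*$. Together with \eqref{eq:comp2}, these bounds control $(\partial_t-\Delta)\Theta'$ in $L^2$.

Put $\Theta=\Theta'+\Theta_g$. Maximal $L^2$ regularity for the heat equation on $\DD$ and \eqref{eq:lift} give, for all $t\le T$,
\begin{equation}\label{eq:Theta}
\|E+E_*\|_{2,t}+\|\partial_t\Theta\|_{2,t}+\|\nabla^2\Theta\|_{2,t}\le Cc_0\|b\|_{L^2(0,t;H^1)}+C_* .
\end{equation}
Moreover $|\nabla\Theta|\le C_*$, and $\Theta=0$ for $y<a/2$. Define
\[
v=b-\bar G\be_1+\nabla^\perp\Theta .
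\]
On $\Gamma_b$ we have $v=-w-\bar G\be_1+g\be_1=0$. Thus $v\in L^2(0,T;V)$ and $v(0)=u_0$. For small $c_0$, Poincar\'e's inequality and \eqref{eq:Theta} give
\begin{equation}\label{eq:bv}
\|b\|_{L^2(0,t;H^1)}\le C\|\nabla v\|_{2,t}+C_* .
\end{equation}

\emph{Step 2: The energy balance.}
Since $\div b=0$, we have $\nabla^\perp(b\cdot\nabla\psi)=b\cdot\nabla r-r\cdot\nabla b$. Hence
\[
u\cdot\nabla u-\nabla^\perp(b\cdot\nabla\psi)-r\cdot\nabla r=(b+2r)\cdot\nabla b .
\]
Apply $\nabla^\perp$ to \eqref{eq:psi} and subtract the result from \eqref{eq:ueps}. By symmetry no boundary terms arise, and for $\phi\in V$ we obtain
\[
\frac{\dd}{\dd t}\langle b-\bar G\be_1,\phi\rangle+\langle\nabla b,\nabla\phi\rangle+\langle(b+2r)\cdot\nabla b,\phi\rangle=\langle E+E_*,\curl\phi\rangle .
\]
In particular $\partial_tv\in L^2(0,T;V^*)$, so we may test with $v$. The field $b+2r$ is divergence-free and tangent to the boundary. Therefore
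\[
\frac12\frac{\dd}{\dd t}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2=\langle E+E_*-\partial_t\Theta,\curl v\rangle+\langle\nabla\nabla^\perp\Theta,\nabla v\rangle-\langle(b+2r)\cdot\nabla v,\nabla^\perp\Theta\rangle .
\]
On the support of $\Theta$ we have $|b+2r|\le|v|+C_*$. So the last term is at most $C_*(1+\|v\|_{L^2})\|\nabla v\|_{L^2}$. Integrating and using \eqref{eq:Theta} and \eqref{eq:bv}, we find
\[
\tfrac12\|v(t)\|_{L^2}^2+\|\nabla v\|_{2,t}^2\le\tfrac12\|u_0\|_{L^2}^2+\big(Cc_0+\tfrac14\big)\|\nabla v\|_{2,t}^2+C_*\big(1+\|v\|_{2,t}^2\big).
\]
Fix $c_0$ so that also $Cc_0\le\frac14$. Gronwall's lemma bounds $v$ in $L^\infty(0,T;H)\cap L^2(0,T;V)$, independently of $\eps$ and $\ell_*$. Finally, $u-v=r+\bar G\be_1-\nabla^\perp\Theta$ has norm at most $C_*$ in $L^\infty_\beta$.
\end{proof}

\section{Well-Posedness}\label{s:wp}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $s\in(\frac12,\frac32-\beta)$. Note that $\mathbb F_\beta\hookrightarrow\mathbb E_\beta$ by Ladyzhenskaya's inequality.

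\emph{Step 1: A bound on the remainder.}
For $\eps>0$, again suppressed, set
\[
\bar u=u-w,\qquad\rho=\bar G\be_1-\nabla^\perp\Theta_g,\qquad U=\bar u-\rho .
\]
Then $U\in L^2(0,T;V)$ and $U(0)=u_0$. By \eqref{eq:ueps} and \eqref{eq:w},
\begin{equation}\label{eq:U}
\partial_tU+AU+\Div(u\otimes u-w\otimes w+R)=f_g,
\end{equation}
where $\langle f_g,\phi\rangle=\langle\nabla\nabla^\perp\Theta_g,\nabla\phi\rangle-\langle\partial_t\Theta_g,\curl\phi\rangle$. By \eqref{eq:lift}, both $\rho\in\YY_s\cap C([0,T];H)$ and $f_g\in L^2(0,T;V^*)$ are bounded linear functions of $(g,\bar G)\in\GG^2$.

Write $u\otimes u-w\otimes w=u\otimes(U+\rho)+(U+\rho)\otimes w$. Lemma \ref{l:lin}(1) controls the terms containing $\rho$, and it controls $R$ when the first factor is taken to be $1$. Lemma \ref{l:lin}(2) and Propositions \ref{p:layer} and \ref{p:energy} then show that $\bar u$ is bounded in probability in $\YY_s$, uniformly in $\eps$.

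\emph{Step 2: Convergence.}
Mark with a prime the objects built from a second set of data. Then
\[
(u\otimes u-w\otimes w)-(u'\otimes u'-w'\otimes w')=(\bar u-\bar u')\otimes u+u'\otimes(\bar u-\bar u')+\bar u'\otimes(w-w')+(w-w')\otimes\bar u .
\]
Apply Lemma \ref{l:lin} to the difference of the two equations \eqref{eq:U}. It bounds $U-U'$ in $\YY_s\cap C([0,T];V_{s-1})$ by
\[
C'\big(\|u_0-u_0'\|_H+\|w-w'\|_\sigma+\|R-R'\|_\sigma+\|g-g'\|_\GG+\|\bar G-\bar G'\|_\GG\big).
\]
The factor $C'$ is bounded in probability by Step 1 and Proposition \ref{p:energy}. By Proposition \ref{p:layer}(2), along any sequence of converging data with $\eps_n\to0$, the regularised solutions converge in probability. The limit $u$ depends only on $(u_0,m,h_b)$. Moreover, $u^{\eps_n}\otimes u^{\eps_n}-w^{\eps_n}\otimes w^{\eps_n}$ converges in probability in $L^1((0,T)\times\Dom)$.

This proves the convergence in (1). For (2), choose $\eps_n$ so small that the regularised solution for the $n$-th data is close to its own limit. The deterministic bound on $h_{b,n}$ is no restriction: stop $h_b$ when its norm reaches $L$, and stop $h_{b,n}$ at the earlier of that time and the time its own norm reaches $L+1$.

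\emph{Step 3: The limit is a solution.}
By Step 2, $u$ is progressively measurable and continuous in $\Do(A)^*$, and $u-w\in\YY_s\cap L^2(0,T;H)$. Pass to an almost surely convergent subsequence. Proposition \ref{p:energy} and Fatou's lemma give $\liminf_n\|u^{\eps_n}\|_{\mathbb F_\beta}<\infty$ almost surely. By weak-$*$ compactness, $u\in\mathbb F_\beta$.

Now test \eqref{eq:ueps} with $\phi\in\mathscr T$. The noise term is $\langle G,(J_\eps\phi_1)(\cdot,0)\rangle$, where $\phi_1$ is extended evenly. It converges to $\langle G,\phi_1(\cdot,0)\rangle$, because all $x$-derivatives of the extension are continuous. The linear terms converge, and so does the term containing $u^\eps\otimes u^\eps-w^\eps\otimes w^\eps$. Finally, $w^\eps\otimes w^\eps$ converges uniformly on $\{y>\lambda\}$, in probability. By Proposition \ref{p:layer}(3), its contribution from $\{y<\lambda\}$ tends to zero with $\lambda$, uniformly in $\eps$. Hence the limit in \eqref{eq:weak} exists and the identity holds.

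\emph{Step 4: Uniqueness.}
Let $u,u'$ be two solutions. Increasing $\beta$ and decreasing $s$, we may assume that they have common exponents as in Lemma \ref{l:lin}. Put $U=u-u'$. Then $u\otimes u-u'\otimes u'=u\otimes U+U\otimes u'$ is integrable, by Lemma \ref{l:lin}(1). Subtracting the two identities \eqref{eq:weak} gives
\[
\partial_tU+AU+\Div(u\otimes U+U\otimes u')=0,\qquad U(0)=0 .
\]
By Lemma \ref{l:lin}(2), $U=0$.

\emph{Step 5: Proof of (3).}
Let $\hat u=\hat w+\hat v$ be the solution of \cite{AL}. Here $\hat w\in C([0,T];H)\cap L^4((0,T)\times\Dom)$ is the stochastic convolution, and $\hat v\in C([0,T];H)\cap L^2(0,T;V)$. By \cite[Definition 3.2 and Lemma 4.3]{AL}, $\hat u$ satisfies \eqref{eq:weak}. It remains to check that $\hat w-w\in\YY_s$.

We use the limits as $\eps\to0$ of the objects in Proposition \ref{p:layer}. Since $m=0$, we have $w_{[0]}=w^{(0)}$, and this field lies in $L^2(0,T;H)$ because $\alpha<\frac12$. Define $\rho^{(0)}$ as in Step 1, using the trace of $w^{(0)}$. Then $\hat w-w^{(0)}-\rho^{(0)}$ solves the Stokes equation with zero initial value and a force in $L^2(0,T;V^*)$. So it belongs to $C([0,T];H)\cap L^2(0,T;V)$.

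Consequently $\hat w-w^{(0)}\in\YY_s$ and $w^{(0)}\in L^4$. Thus $R_0\in L^2$ and $\KK R_0\in\YY_s$. The proof of Lemma \ref{l:lin}(1) also applies on $\DD$, and it shows inductively that $\KK R_n\in\YY_s$ for all $n$. Hence $\hat u$ is a solution in the sense of Definition \ref{d:sol}, and $\hat u=u$ by Step 4.
\end{proof}

\section{Optimality}\label{s:sharp}

The example is a high-frequency noise with a slowly varying amplitude. Its Reynolds stress concentrates on the surface and survives in the limit.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Group the coordinates of $W_\HH$ into complex Brownian motions $W_k$, with independent standard real and imaginary parts. Let $\mathcal I_n=\{2^j:n<j\le2n\}$, and define $h_n$ by
\[
h_nW_\HH=n^{-1/2}\sum_{k\in\mathcal I_n}k^{1/2}\operatorname{Re}\big[(e^{ikx}+e^{i(k+1)x})W_k\big].
\]
Then $\|h_n\|_{W^{-1/2,q}}\lesssim n^{1/q-1/2}\to0$ for $q>2$. Let $u_n$ be the corresponding solution, and write $w_n$ for its linear part $w^{(0)}$. At $\eps=0$,
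\begin{equation}\label{eq:wn}
w_n(t,\bx)=n^{-1/2}\sum_{k\in\mathcal I_n}k^{1/2}\operatorname{Re}\int_0^t\big(e^{ikx}o_k+e^{i(k+1)x}o_{k+1}\big)(t-t',y)\,\dd W_k(t'),
\end{equation}
where
\[
o_k(t,y)=\frac1a\sum_{l\in\frac\pi a\Z}\frac{(l^2,-kl)}{\Lambda_k}\,e^{-\Lambda_kt+ily},\qquad\Lambda_k=k^2+l^2 .
\]
For $\eps>0$ the Fourier coefficients carry an extra bounded factor. In a moving frame, $x$ is replaced by $x+\fx(t')$.

\emph{Step 1: Bounds uniform in $n$.}
The bounds in this step are uniform in $n$, in $\eps$ and in the frame. Step 1 of Proposition \ref{p:layer} uses only $\alpha+\frac1q+\frac2p<1$. We apply it with $\alpha=\frac12$ and large $p,q$. It shows that all moments of $\|w_n\|_{\CC^\eta_{9/16}}$ tend to zero as $n\to\infty$, and it bounds the trace in $\GG$.

By Plancherel's identity, $\int\!\int_0^\infty|o_k|^2\,\dd t\,\dd y\lesssim1/k$. The Burkholder--Davis--Gundy inequality therefore gives
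\[
\int\sup_{t,x}\|w_n(t,x,y)\|^2_{L^M(\Omega)}\,\dd y\le C_M .
\]
Hence $\int\|w_n\otimes w_n(y)\|_{L^{(M,M)}}\,\dd y$ has bounded moments for every $M<\infty$.

Apply \eqref{eq:K3} with $\bp=(M,M)$ for large $M$, and with $\frac9{16}$ in place of $\sigma$. As in Lemma \ref{l:K}, it follows that $w_n':=\KK(w_n\otimes w_n)$ has bounded moments in $\CC^\eta_{3/16}$, and its trace has bounded moments in $\GG$. Thus
\[
w=w_n+w_n',\qquad R=w_n\otimes w_n'+w_n'\otimes w
\]
satisfy \eqref{eq:w} and Proposition \ref{p:layer}(1) with $\sigma=\frac34$, in every frame. Condition \eqref{eq:sigma} holds too.

Section \ref{s:energy} and Step 1 of Section \ref{s:wp} use only these properties. So $u_n^\eps-w$ is bounded in probability in $\YY_s$. Both $\YY_s$ and $L^\infty_{3/16}$ embed into $L^{8/3}((0,T)\times\Dom)$. Letting $\eps\to0$, we conclude that $u_n-w_n$ is bounded in probability in $L^{8/3}$.

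\emph{Step 2: The Reynolds stress.}
From \eqref{eq:wn} and the It\^o isometry,
\[
\E\int_0^a(w_{n,1}^2-w_{n,2}^2)(t,x,y)\,\dd y=c_n'(t)+2c_n(t)\cos x,
\]
where $c_n'$ does not depend on $x$ and
\[
c_n(t)=\frac1n\sum_{k\in\mathcal I_n}\frac ka\sum_{l\in\frac\pi a\Z}\frac{l^4-k(k+1)l^2}{\Lambda_k\Lambda_{k+1}}\cdot\frac{1-e^{-(\Lambda_k+\Lambda_{k+1})t}}{\Lambda_k+\Lambda_{k+1}} .
\]
The inner sums are Riemann sums in $l/k$. So $c_n$ is uniformly bounded, and for $t>0$
\[
c_n(t)\to\frac1{2\pi}\int_\R\frac{l^4-l^2}{(1+l^2)^3}\,\dd l=\frac18 .
\]
Take $\phi=-\nabla^\perp\big(y(1-\chi_b(y))\sin x\big)\in\mathscr T$. Then $\nabla\phi=\cos x\,\operatorname{diag}(1,-1)+O(y)$. Define
\[
\mathcal Q(v)=\int_0^T(T-t)\int_\Dom v\otimes v:\nabla\phi\,\dd\bx\,\dd t .
\]
The $O(y)$ term contributes at most $C\|w_n\|_{9/16}^2$ to $\mathcal Q(w_n)$, and this tends to zero in mean. Hence
\begin{equation}\label{eq:nonzero}
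\E\,\mathcal Q(w_n)\to\frac{\pi T^2}8 .
\end{equation}

\emph{Step 3: Conclusion.}
Suppose that $u_n\to0$ in probability in $L^1$. Each $u_n$ is square integrable, and the noise term in \eqref{eq:weak} vanishes for our choice of $\phi$. Integrating \eqref{eq:weak} in time gives $\mathcal Q(u_n)\to0$ in probability.

By Step 1, $w_n\to0$ in $L^{8/5}$ and $u_n-w_n$ is bounded in $L^{8/3}$, both in probability. Interpolation then gives $u_n-w_n\to0$ in $L^2$. It follows that $\mathcal Q(u_n)-\mathcal Q(w_n)\to0$, so $\mathcal Q(w_n)\to0$ in probability. Step 1 also shows that $\mathcal Q(w_n)$ has bounded moments. Therefore $\E\,\mathcal Q(w_n)\to0$, which contradicts \eqref{eq:nonzero}.
\end{proof}

\end{document}
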